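\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\tr}{\mathop{\rm tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Backward stochastic PDEs with Dirichlet boundary condition and $L^p$ data on general filtered space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for super-parabolic backward stochastic partial differential equations with random coefficients. We show that the $W^{2,p}$-theory, known for $p=2$, holds for the whole class of such equations exactly when $1<p\le2$. For every $p>2$ it fails for an equation with constant coefficients on an interval. In convex domains, for coefficients independent of the space variable, we also prove a weak type $(1,1)$ estimate, and the constants depend neither on the dimension nor on the domain.
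\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$, an open set $D\subset\BR^d$ and a filtration $\mathbb F=(\FF_t)$ which satisfies the usual conditions. We suppose that $\mathbb F$ carries an $m$-dimensional Brownian motion $W$, but it need not be generated by $W$. This paper deals with the backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{eq1.1}
\begin{cases}
du_t=-(\LL(u_t,q_t)+f_t)\,dt+q_t\cdot dW_t+dN_t\quad\mbox{in }[0,T]\times D,\\
u=0\mbox{ on }[0,T]\times\partial D,\qquad u_T=0,
\end{cases}
\end{equation}
where, with summation over repeated indices,
\[
\LL(u,q)=a^{ij}\partial_{ij}u+\sigma^{ik}\partial_iq^k+b\cdot\nabla u+cu+\gamma\cdot q .
\]
The coefficients and $f$ are random fields. The unknowns are adapted fields $u,q$ and a martingale $N$ orthogonal to $W$. Our aim is to find the exponents $p$ for which
\begin{equation}\label{eq1.2}
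\|D^2u\|_p\le C\|f\|_p,
\end{equation}
where $\|\cdot\|_p$ is the norm in $L^p(\Omega\times[0,T]\times D)$.

BSPDEs arose as adjoint equations in stochastic control and as Bellman equations for problems with random coefficients (see \cite{Be,Pe,Zh}). Du and Tang \cite{DT} proved that a super-parabolic equation in a $C^2$ domain, with leading coefficients uniformly continuous in $x$, has a solution such that $D^2u$ and $\nabla q$ are square integrable up to the boundary. Thus (\ref{eq1.2}) holds for $p=2$.

For other exponents, second order estimates have been studied in the whole space. Du, Qiu and Tang \cite{DQT} developed an $L^p$-theory of the Cauchy problem. Degenerate equations with $p\ge2$ are treated in \cite{DTZ}, and estimates in H\"older spaces are given in \cite{TW}. In domains, the maximum principle of \cite{QT} bounds $u$ but not its second derivatives. As far as we know, the validity of (\ref{eq1.2}) for the Dirichlet problem with $p\ne2$ and $\sigma\ne0$ has remained open, even for constant coefficients on an interval.

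The difficulty lies in the term $\sigma^{ik}\partial_iq^k$. In $\BR^d$ a constant $\sigma$ is removed by the shift $x\mapsto x+\sigma W_t$. In a domain this shift makes the boundary move along a Brownian path, so the deterministic $W^{2,p}$ estimates do not apply. For the same reason the theory of forward equations in domains uses weights which vanish on the boundary (see \cite{Kr,KL}).

We will use the following hypotheses.
\begin{enumerate}
\item[(H1)] $a,\sigma,b,c,\gamma$ are bounded and progressively measurable, $a$ is symmetric, and $a-\frac12\sigma\sigma^{\top}\ge\kappa I$ for some constant $\kappa>0$.
\item[(H2)] $D$ is bounded, and it is convex or of class $C^2$. The fields $a,\sigma$ are uniformly continuous in $x$, uniformly in $(\omega,t)$.
\item[(H3)] $D$ is convex (possibly unbounded), $a,\sigma$ do not depend on $x$, and $b,c,\gamma$ vanish.
\end{enumerate}
No regularity in $(\omega,t)$ is required, and $\sigma$ need not be small or tangent to $\partial D$.

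In Section \ref{sec3} we define solutions and prove a Kato type inequality. In Section \ref{sec4} we show that, under (H1) and (H3), the field
\[
\DD(u,q)=\Big(\kappa D^2u,\ \sqrt{\kappa/2}\,\big(\nabla q+\sigma^{\top}D^2u\big)\Big)
\]
satisfies $\|\DD(u,q)\|_2\le\|f\|_2$.

Section \ref{sec5} contains the positive results. Under (H1) and (H3) we prove that
\[
E\int_0^T\big|\{x\in D:|\DD(u_t,q_t)|>\lambda\}\big|\,dt\le\frac2\lambda\|f\|_1,
\qquad
\|\DD(u,q)\|_p\le\frac{C_0}{p-1}\|f\|_p
\]
for $\lambda>0$ and $1<p\le2$, with an absolute constant $C_0$. From this we derive unique solvability in $W^{2,p}$, $1<p\le2$, under (H1) and (H2). By duality we also get an unweighted $L^r$ estimate, $2\le r<\infty$, for forward equations with gradient noise. For the deterministic Laplace and heat equations in convex domains, estimates in the range $1<p\le2$ can be found in \cite{Ad,Fr,Wo}.

The proof uses no kernel bounds. We decompose $f$ by solving a BSPDE with the monotone generator $f-\lambda\sgn(u)$. The idea of replacing the Calder\'on--Zygmund decomposition by such a partial balayage, and of combining it with the locality of derivatives, is due to Ouyang, Spector and Stockdale \cite{OSS}, who applied it to the Riesz transform. The $L^1$ bound for a monotone term goes back to Brezis and Strauss \cite{BS}. For BSDEs on a general filtered space it can be found in \cite[Section 3]{KR}. The method applies to (\ref{eq1.1}) because $q$ is local too: it vanishes almost everywhere on the set $\{u=0\}$.

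In Section \ref{sec6} we show that the range of exponents cannot be enlarged. If $D=(0,1)$ and $\LL(u,q)=\frac12u_{xx}+\sigma q_x$ with a constant $\sigma\in(0,1)$, then (\ref{eq1.2}) is false for
\[
p>1+\frac{\pi}{2\arcsin\sigma}.
\]
The right-hand side decreases to $2$ as $\sigma\uparrow1$. For $p=1$ it is classical that (\ref{eq1.2}) fails already for the heat equation.

\section{Notation and standing assumptions}\label{sec2}

We always assume (H1). Except in Section \ref{sec6}, $p\in(1,2]$. The set $Q=\Omega\times[0,T]$ carries the progressive $\sigma$-field and the measure $P\otimes dt$. We put $\mu=P\otimes dt\otimes dx$ and $\BL^p=L^p(Q\times D,\mu)$, and we denote by $\langle\cdot,\cdot\rangle$ the scalar product in $\BL^2$. Vectors and matrices are given the Euclidean norm, and $\nabla q$ is the matrix with entries $(\nabla q)^{kj}=\partial_jq^k$. Sobolev spaces are taken over $D$ unless another set is indicated. The letter $A$ stands for the self-adjoint operator $-\Delta$ on $L^2(D)$ with Dirichlet boundary condition.

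For $g\in L^p(Q)$ let $M$ be the c\`adl\`ag martingale $M_t=E(\int_0^Tg_s\,ds|\FF_t)$, and let $M^c$ be its continuous part. We set
\[
(Yg)_t=M_t-\int_0^tg_s\,ds,\qquad (Zg)^k_t=\frac{d[M^c,W^k]_t}{dt}.
\]
Then $(Yg)_T=0$, the martingale $N=M-M_0-\int_0^\cdot Zg\cdot dW$ is orthogonal to $W$, and $|Zg|^2dt\le d[M^c]$. Since $p\le2$, the inequalities of H\"older, Doob and Burkholder--Davis--Gundy give
\begin{equation}\label{eq2.1}
\|Yg\|_p\le T\|g\|_p,\qquad \|Zg\|_p\le C_p\sqrt T\,\|g\|_p .
\end{equation}
For $g\in\BL^p$ we apply $Y$ and $Z$ for almost every fixed $x$, and (\ref{eq2.1}) remains true. These operators commute with deterministic bounded linear operators acting in the variable $x$, as one checks on functions $g_1(\omega,t)g_2(x)$. The restrictions of $Yg$ and $Zg$ to $[t,T]$ depend only on the restriction of $g$ to $[t,T]$.

By $\Phi_p$ we denote the set of convex functions $\varphi\in C^2(\BR)$ such that $\varphi(0)=0$, $\varphi''$ is bounded and $|\varphi'(y)|\le C|y|^{p-1}$ for some $C$. Such functions are nonnegative.

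We will use the method of continuity \cite[Theorem 5.2]{GT}. It says that if $P_0,P_1$ are bounded linear operators between two Banach spaces, $P_0$ is onto, and $\|g\|\le C\|(1-\theta)P_0g+\theta P_1g\|$ for all $g$ and $\theta\in[0,1]$, then $P_1$ is onto.

\section{Definition of a solution and a Kato type inequality}\label{sec3}

Let $\GG^p$ be the space of all $g\in\BL^p$ such that
\[
Yg\in L^p(Q;W^{2,p}\cap W^{1,p}_0),\qquad Zg\in L^p(Q;W^{1,p}_0)^m .
\]

\begin{definition}
Let $f\in\BL^p$. A pair $(u,q)$ is an $L^p$-solution of BSPDE$(\LL,f)$ if there is $g\in\GG^p$ such that
\[
u=Yg,\qquad q=Zg,\qquad g=\LL(u,q)+f.
\]
\end{definition}

In other words, (\ref{eq1.1}) holds as a scalar backward equation for almost every $x\in D$.

\begin{lemma}\label{lem3.2}
Let $g\in L^p(Q)$, $y=Yg$ and $z=Zg$. For all $\varphi\in\Phi_p$ and $t\in[0,T]$,
\begin{equation}\label{eq3.1}
E\varphi(y_t)+\frac12E\int_t^T\varphi''(y_s)|z_s|^2\,ds\le E\int_t^T\varphi'(y_s)g_s\,ds .
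\end{equation}
Moreover, $z=0$ almost everywhere on $\{y=0\}$.
\end{lemma}
\begin{proof}
The jump terms in It\^o's formula for $\varphi(y)$ are nonnegative, and $|z|^2ds\le d[M^c]$. Hence, for every stopping time $\tau$ with values in $[t,T]$,
\[
\varphi(y_t)+\frac12\int_t^\tau\varphi''(y_s)|z_s|^2\,ds
\le\varphi(y_\tau)+\int_t^\tau\varphi'(y_s)g_s\,ds-\int_t^\tau\varphi'(y_{s-})\,dM_s .
\]
We take expectations along a localizing sequence. Since $y_T=0$, $E\sup_s|y_s|^p<\infty$ and $\varphi'(y)g\in L^1(Q)$, passing to the limit gives (\ref{eq3.1}).

Now choose $\varphi\in\Phi_p$ with $\varphi''(r)=(1-n|r|)^+$. Then $|\varphi'|\le1/n$, so
\[
E\int_0^T\mathbf 1_{\{y_s=0\}}|z_s|^2\,ds\le\frac2nE\int_0^T|g_s|\,ds.
\]
Letting $n\to\infty$ proves the second assertion.
\end{proof}

\begin{lemma}\label{lem3.3}
Let $v\in W^{2,p}\cap W^{1,p}_0$.
\begin{enumerate}
\item[\rm(i)] For $r\in(1,2]$ and $\varepsilon>0$,
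\[
\|\nabla v\|_{L^r(D)}\le\varepsilon\|D^2v\|_{L^r(D)}+C(d)\varepsilon^{-1}\|v\|_{L^r(D)}.
\]
\item[\rm(ii)] If $\varphi\in\Phi_p$, then $\varphi''(v)|\nabla v|^2\in L^1(D)$. If in addition $w\in W^{1,p}$ and $\varphi''(v)w^2\in L^1(D)$, then
\begin{equation}\label{eq3.2}
\int_D\varphi'(v)\,\partial_iw\,dx=-\int_D\varphi''(v)\,w\,\partial_iv\,dx .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For almost every line parallel to the $i$-th axis, and every component $I$ of its intersection with $D$, we have $v\in W^{2,p}(I)\cap W^{1,p}_0(I)$.

If $|I|\le\varepsilon$, then $\partial_iv$ has a zero in $I$ by Rolle's theorem, so $\|\partial_iv\|_{L^r(I)}\le\varepsilon\|\partial_i^2v\|_{L^r(I)}$. Otherwise we divide $I$ into intervals $J$ of length between $\varepsilon/2$ and $\varepsilon$, and use the inequality
\[
\|\partial_iv\|_{L^r(J)}\le C\big(|J|\,\|\partial_i^2v\|_{L^r(J)}+|J|^{-1}\|v\|_{L^r(J)}\big).
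\]
Summing the $r$-th powers, integrating over the lines and renaming $\varepsilon$ gives (i).

For almost every line we also have $w\in W^{1,p}(I)$. The function $\partial_iv$ belongs to $L^p(I)\cap L^\infty(I)\subset L^{p/(p-1)}(I)$, and $\varphi'(v)w$ tends to zero at both ends of $I$. Therefore (\ref{eq3.2}) holds with $D$ replaced by $I$, for every $w\in W^{1,p}$. Taking $w=\partial_iv$ and using Tonelli's theorem, we see that $\varphi''(v)|\partial_iv|^2\in L^1(D)$. For $w$ as in (ii), both integrands in (\ref{eq3.2}) are then integrable over $D$, and Fubini's theorem applies.
\end{proof}

By (\ref{eq2.1}) and Lemma \ref{lem3.3}(i), $\GG^p$ is a Banach space with the norm
\[
\|g\|_{\GG^p}=\|g\|_p+\|D^2Yg\|_p+\|\nabla Zg\|_p ,
\]
and this norm controls the full Sobolev norms of $Yg$ and $Zg$.

\begin{proposition}\label{prop3.4}
Assume {\rm(H3)}. If $(u,q)$ is an $L^p$-solution of {\rm BSPDE}$(\LL,f)$ and $\varphi\in\Phi_p$, then
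\begin{equation}\label{eq3.3}
0\le E\int_D\varphi(u_t)\,dx\le E\int_t^T\!\!\int_D\varphi'(u)f\,dx\,ds,\qquad t\in[0,T].
\end{equation}
In particular, there is at most one $L^p$-solution.
\end{proposition}
\begin{proof}
Integrating (\ref{eq3.1}) over $D$ shows that $\varphi''(u)|q|^2\in\BL^1$. So, for almost every $(\omega,s)$, we may use (\ref{eq3.2}) with $w=\partial_ju$ and with $w=q^k$. This gives
\[
\int_D\varphi'(u)\LL(u,q)\,dx=-\int_D\varphi''(u)\big(a\nabla u\cdot\nabla u+\sigma^\top\nabla u\cdot q\big)\,dx .
\]
By (H1),
\[
a\nabla u\cdot\nabla u+\sigma^\top\nabla u\cdot q+\tfrac12|q|^2\ge\tfrac12|q+\sigma^\top\nabla u|^2\ge0 .
\]
Substituting into the integrated form of (\ref{eq3.1}) yields (\ref{eq3.3}). Uniqueness follows by applying (\ref{eq3.3}) with $\varphi=\log\cosh$ to the difference of two solutions.
\end{proof}

\section{Square integrable solutions in convex domains}\label{sec4}

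For $C^2$ domains the $L^2$-theory is given in \cite{DT}. We need a version for arbitrary convex sets with an explicit constant. It rests on the following form of the classical second fundamental inequality (cf. \cite[Chapter 3]{Gr}).

\begin{lemma}\label{lem4.1}
Let $D$ be convex. Then the domain of $A$ is $H^2\cap H^1_0$. For every $v$ in this space and every constant symmetric matrix $B\ge0$,
\begin{equation}\label{eq4.1}
\int_D\tr(D^2v\,B\,D^2v)\,dx\le\int_D B^{ij}\partial_{ij}v\,\Delta v\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $D$ is bounded and smooth, $v\in C^\infty(\overline D)$ and $v=0$ on $\partial D$. It is enough to consider $B=e\otimes e$. Let $\nu$ be the outer unit normal, $S\ge0$ the second fundamental form of $\partial D$, and $H=\tr S$. Write $e=e_\nu\nu+\tau$ with $\tau$ tangent. Subscripts of $v$ denote directional derivatives. On $\partial D$ we have
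\[
v_e=e_\nu v_\nu,\qquad \Delta v-D^2v(\nu,\nu)=Hv_\nu,\qquad D^2v(\tau,\nu)=\partial_\tau(v_\nu),
\]
and ${\rm div}_{\partial D}(e_\nu\tau)=S(\tau,\tau)-e_\nu^2H$. The divergence theorem, first in $D$ and then on $\partial D$, gives
\begin{align*}
\int_D\big(v_{ee}\Delta v-|\nabla v_e|^2\big)
&=\int_D{\rm div}\big(v_e(e\Delta v-\nabla v_e)\big)
=\int_{\partial D}\Big(e_\nu^2Hv_\nu^2-\frac12e_\nu\partial_\tau(v_\nu^2)\Big)\\
&=\frac12\int_{\partial D}v_\nu^2\big(e_\nu^2H+S(\tau,\tau)\big)\ge0 .
\end{align*}

In the general case let $v$ be in the domain of $A$. Exhaust $D$ by an increasing sequence of smooth bounded convex domains $D_n$. Choose $h_n\in C_c^\infty(D_n)$ converging to $v-\Delta v$ in $L^2(D)$, and solve $v_n-\Delta v_n=h_n$ in $H^1_0(D_n)$. The union of the spaces $H^1_0(D_n)$ is dense in $H^1_0(D)$, so $v_n\to v$ in $H^1_0(D)$. Hence $\mathbf 1_{D_n}\Delta v_n\to\Delta v$ in $L^2(D)$.

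By (\ref{eq4.1}) for $v_n$ with $B=I$, the sequence $\mathbf 1_{D_n}D^2v_n$ is bounded in $L^2(D)$. Therefore $v\in H^2$, and this sequence converges weakly to $D^2v$. The right-hand side of (\ref{eq4.1}) passes to the limit, and the left-hand side is weakly lower semicontinuous.
\end{proof}

\begin{lemma}\label{lem4.2}
Suppose that the domain of $A$ is $H^2\cap H^1_0$.
\begin{enumerate}
\item[\rm(i)] If $g\in\BL^2$ and $u=Yg\in L^2(Q;H^2\cap H^1_0)$, then $g\in\GG^2$, and $q=Zg$ satisfies
\[
\tfrac12\|\nabla q\|_2^2+\langle\Delta u,g\rangle\le0.
\]
\item[\rm(ii)] Let $\LL_0(u,q)=\kappa\Delta u$. For every $f\in\BL^2$, {\rm BSPDE}$(\LL_0,f)$ has an $L^2$-solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $A_n=\min(A,n)$, defined by the spectral theorem. We apply (\ref{eq3.1}) with $\varphi(y)=y^2/2$ to $A_n^{1/2}g$ and integrate over $D$. This gives $\frac12\|A_n^{1/2}q\|_2^2\le\langle A_nu,g\rangle$. Since $H^1_0$ is the domain of $A^{1/2}$, the assertion follows by letting $n\to\infty$.

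(ii) Put $v_t=\int_t^Te^{-\kappa(s-t)A}f_s\,ds$. By the spectral theorem, $Av$ is square integrable on $\Omega\times[0,T]\times D$, and $v_t=\int_t^T(f_s-\kappa Av_s)\,ds$. Let $u$ be the orthogonal projection of $v$ onto $\BL^2$. For almost every $t$ we have $u_t=E(v_t|\FF_t)$ and $Au_t=E(Av_t|\FF_t)$. Hence $u=Yg$ with $g=f-\kappa Au$, and $g\in\GG^2$ by (i).
\end{proof}

\begin{proposition}\label{prop4.3}
Assume {\rm(H3)}. For every $f\in\BL^2$ there is a unique $L^2$-solution $(u,q)$ of {\rm BSPDE}$(\LL,f)$, and
\begin{equation}\label{eq4.2}
\|\DD(u,q)\|_2\le\|f\|_2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $(u,q)$ be an $L^2$-solution. By Lemma \ref{lem4.1} with $B=a-\kappa I\ge\frac12\sigma\sigma^\top$,
\[
\langle\Delta u,a^{ij}\partial_{ij}u\rangle\ge\kappa\|\Delta u\|_2^2+\tfrac12\|\sigma^\top D^2u\|_2^2 .
\]
For $v\in H^2$ the identity $\int_D\Delta v\,\partial_iw=\int_D\partial_{ij}v\,\partial_jw$ holds for $w\in C_c^\infty(D)$, and hence for $w\in H^1_0$. Consequently,
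\[
\langle\Delta u,\sigma^{ik}\partial_iq^k\rangle=\langle\sigma^\top D^2u,\nabla q\rangle .
\]
Inserting these two relations into Lemma \ref{lem4.2}(i), we obtain
\[
\kappa\|\Delta u\|_2^2+\tfrac12\|\nabla q+\sigma^\top D^2u\|_2^2\le\|\Delta u\|_2\|f\|_2 .
\]
In particular $\kappa\|\Delta u\|_2\le\|f\|_2$. We multiply the last display by $\kappa$ and use $\|D^2u\|_2\le\|\Delta u\|_2$, which is (\ref{eq4.1}) with $B=I$. This gives (\ref{eq4.2}).

For $\theta\in[0,1]$ set
\begin{equation}\label{eq4.3}
\LL_\theta=(1-\theta)\LL_0+\theta\LL,\qquad P_\theta g=g-\LL_\theta(Yg,Zg).
\end{equation}
As $\theta^2\le\theta$, the operator $\LL_\theta$ satisfies (H1) with the same $\kappa$. By (\ref{eq4.2}) and the boundedness of the coefficients, $\|g\|_{\GG^2}\le C\|P_\theta g\|_2$ with $C$ independent of $\theta$. By Lemma \ref{lem4.2}(ii), $P_0:\GG^2\to\BL^2$ is onto, and therefore so is $P_1$. Uniqueness was proved in Proposition \ref{prop3.4}.
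\end{proof}

\section{Weak type estimate and existence results for $p\le2$}\label{sec5}

\subsection{Equations with a discontinuous monotone generator}

Under (H3), for $f\in\BL^2$ we write $Rf=u$ and $\mathcal Tf=\DD(u,q)$, where $(u,q)$ is the solution given by Proposition \ref{prop4.3}. Both operators are linear and bounded on $\BL^2$.

\begin{proposition}\label{prop5.1}
Assume {\rm(H3)}. For every $f\in\BL^1\cap\BL^2$ and $\lambda>0$ there is $h\in\BL^1\cap\BL^2$ such that, with $u=R(f-h)$,
\[
|h|\le\lambda,\qquad \|h\|_1\le\|f\|_1,\qquad h=\lambda\sgn(u)\ \mbox{ a.e. on }\{u\ne0\}.
\]
\end{proposition}
\begin{proof}
By (\ref{eq3.3}) with $\varphi(y)=y^2/2$, we have $\langle Rk,k\rangle\ge0$ for all $k\in\BL^2$. So, for $\varepsilon>0$, the bilinear form $\langle Rh+\varepsilon h,k\rangle$ is bounded and coercive. The set $\KK=\{k\in\BL^2:|k|\le\lambda\}$ is closed and convex. By the Lions--Stampacchia theorem \cite{LS}, there is $h_\varepsilon\in\KK$ such that $u_\varepsilon=R(f-h_\varepsilon)$ satisfies
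\begin{equation}\label{eq5.1}
\langle u_\varepsilon-\varepsilon h_\varepsilon,k-h_\varepsilon\rangle\le0,\qquad k\in\KK .
\end{equation}
This means that $h_\varepsilon$ is the projection of $u_\varepsilon/\varepsilon$ onto $\KK$, that is,
\[
h_\varepsilon=\sgn(u_\varepsilon)\min(|u_\varepsilon|/\varepsilon,\lambda).
\]
By (\ref{eq3.3}) with $\varphi'(y)=\tanh(ny)$,
\[
\int\tanh(nu_\varepsilon)h_\varepsilon\,d\mu\le\int\tanh(nu_\varepsilon)f\,d\mu\le\|f\|_1 .
\]
The integrand on the left increases to $|h_\varepsilon|$ as $n\to\infty$. Hence $\|h_\varepsilon\|_1\le\|f\|_1$ and $\|h_\varepsilon\|_2^2\le\lambda\|f\|_1$.

Along a sequence $\varepsilon\to0$, $h_\varepsilon$ converges weakly in $\BL^2$ to some $h\in\KK$ with $\|h\|_1\le\|f\|_1$. We rewrite (\ref{eq5.1}) as
\[
\langle Rf,k-h_\varepsilon\rangle-\langle Rh_\varepsilon,k\rangle+\langle Rh_\varepsilon,h_\varepsilon\rangle
\le\varepsilon\langle h_\varepsilon,k-h_\varepsilon\rangle .
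\]
A bounded nonnegative quadratic form is weakly lower semicontinuous. In the limit we therefore get $\langle u,k-h\rangle\le0$ for all $k\in\KK$. So $h$ is the projection of $h+u$ onto $\KK$. This forces $h=\lambda$ on $\{u>0\}$ and $h=-\lambda$ on $\{u<0\}$.
\end{proof}

\subsection{Dimension-free estimates in convex domains}

\begin{theorem}\label{th5.2}
Assume {\rm(H1)} and {\rm(H3)}.
\begin{enumerate}
\item[\rm(i)] If $f\in\BL^1\cap\BL^2$, then the $L^2$-solution of {\rm BSPDE}$(\LL,f)$ satisfies
\[
\mu\big(|\DD(u,q)|>\lambda\big)\le\frac2\lambda\|f\|_1,\qquad\lambda>0 .
\]
\item[\rm(ii)] If $1<p\le2$ and $f\in\BL^p$, then {\rm BSPDE}$(\LL,f)$ has a unique $L^p$-solution, and
\begin{equation}\label{eq5.2}
\|\DD(u,q)\|_p\le\frac{C_0}{p-1}\|f\|_p ,
\end{equation}
where $C_0$ is an absolute constant.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $h$ from Proposition \ref{prop5.1}, and let $(\bar u,\bar q)$ be the $L^2$-solution of BSPDE$(\LL,f-h)$. Since $|h|=\lambda$ on $\{\bar u\ne0\}$,
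\[
\mu(\bar u\ne0)\le\lambda^{-1}\|h\|_1\le\lambda^{-1}\|f\|_1 .
\]
By Lemma \ref{lem3.2}, applied for almost every $x$, we have $\bar q=0$ a.e. on $\{\bar u=0\}$. The gradient of a Sobolev function vanishes a.e. on its zero set \cite[Lemma 7.7]{GT}. Applying this to $\bar u$, $\nabla\bar u$ and $\bar q$ for almost every $(\omega,t)$, we find that $D^2\bar u=0$ and $\nabla\bar q=0$ a.e. on $\{\bar u=0\}$. Thus $\mathcal Tf=\mathcal Th$ a.e. on this set. By (\ref{eq4.2}),
\[
\mu(|\mathcal Tf|>\lambda)\le\mu(\bar u\ne0)+\lambda^{-2}\|h\|_2^2\le2\lambda^{-1}\|f\|_1 .
\]

(ii) The case $p=2$ is Proposition \ref{prop4.3}. Let $p<2$, and suppose first that $f\in\BL^1\cap\BL^2$. Splitting $f$ at the height $\lambda$ and using (i) and (\ref{eq4.2}), we get
\[
\mu(|\mathcal Tf|>\lambda)\le\frac4\lambda\int_{\{|f|>\lambda\}}|f|\,d\mu+\frac4{\lambda^2}\int_{\{|f|\le\lambda\}}f^2\,d\mu .
\]
Integration against $p\lambda^{p-1}d\lambda$ gives
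\[
\|\mathcal Tf\|_p^p\le4p\Big(\frac1{p-1}+\frac1{2-p}\Big)\|f\|_p^p .
\]
For $p\le3/2$ this implies (\ref{eq5.2}) with $C_0=12$. For $3/2<p<2$ we interpolate between $3/2$ and $2$ by the Riesz--Thorin theorem for functions with values in a Hilbert space, and enlarge $C_0$.

It follows that the $L^2$-solution has $D^2u$ and $\nabla q$ in $\BL^p$. Hence $g=\LL(u,q)+f\in\BL^p$. By (\ref{eq2.1}), $u$ and $q$ are in $\BL^p$, and by Lemma \ref{lem3.3}(i) so is $\nabla u$. Multiplication by cut-off functions shows that $H^1_0\cap W^{1,p}\subset W^{1,p}_0$. Therefore $g\in\GG^p$ and $\|g\|_{\GG^p}\le C\|f\|_p$.

Since $\BL^1\cap\BL^2$ is dense in $\BL^p$ and $\GG^p$ is complete, existence and (\ref{eq5.2}) extend to all $f\in\BL^p$. Uniqueness follows from Proposition \ref{prop3.4}.
\end{proof}

\begin{corollary}\label{cor5.3}
Assume {\rm(H1)} and {\rm(H3)}, and let $2\le r<\infty$. Let $F=(F^{ij})$ and $G=(G^{kj})$ have entries in $L^2(Q;H^1_0)\cap\BL^r$. If $v\in L^2(Q;H^1_0)$ is a variational solution of
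\[
dv=\partial_i(a^{ij}\partial_jv+\partial_jF^{ij})\,dt-(\sigma^{ik}\partial_iv+\partial_jG^{kj})\,dW^k,\qquad v_0=0,
\]
then
\[
\|v\|_r\le C_0(r-1)\big(\kappa^{-1}\|F-\sigma G\|_r+\sqrt{2/\kappa}\,\|G\|_r\big).
\]
\end{corollary}
\begin{proof}
Let $f\in\BL^1\cap\BL^2$, and let $(u,q)$ solve BSPDE$(\LL,f)$. The process $(1+A/n)^{-1}v$ is an It\^o process in $L^2(D)$ with square integrable coefficients. We apply the product rule to its scalar product with $u$, take expectations and let $n\to\infty$. Here $v_0=0$, $u_T=0$, and $N$ is orthogonal to $W$. After integration by parts in $x$ the terms containing $\LL(u,q)$ cancel, and we are left with
\[
\langle v,f\rangle=\langle F,D^2u\rangle+\langle G,\nabla q\rangle
=\langle F-\sigma G,D^2u\rangle+\langle G,\nabla q+\sigma^\top D^2u\rangle .
\]
It remains to use (\ref{eq5.2}) with $p=r/(r-1)$ and to take the supremum over $f$ with $\|f\|_p\le1$.
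\end{proof}

\subsection{Equations with variable coefficients}

\begin{theorem}\label{th5.4}
Assume {\rm(H1)} and {\rm(H2)}, and let $1<p\le2$. For every $f\in\BL^p$ there is a unique $L^p$-solution $(u,q)$ of {\rm BSPDE}$(\LL,f)$, and
\[
\|u\|_{L^p(Q;W^{2,p})}+\|q\|_{L^p(Q;W^{1,p})}\le C\|f\|_p .
\]
The constant depends only on $p,d,m,D,T,\kappa$, the bounds for the coefficients and the modulus of continuity of $a$ and $\sigma$.
\end{theorem}
\begin{proof}
Let $(u,q)=(Yg,Zg)$ be an $L^p$-solution. We denote by $\|\cdot\|_{p,t}$ the $L^p$ norm with time restricted to $[t,T]$, and we set it equal to zero for $t\ge T$. We first show that
\begin{equation}\label{eq5.3}
\|g\|_{p,t}+\|D^2u\|_{p,t}+\|\nabla q\|_{p,t}\le C_1\big(\|f\|_p+\|u\|_{p,t}+\|q\|_{p,t}\big),
\end{equation}
with $C_1$ independent of $t\in[0,T)$.

Fix $x_0\in\overline D$. By (H2) there are a neighbourhood $V$ of $x_0$, a $C^2$ diffeomorphism $\Psi$ on $V$ and an open convex set $D'$ such that $\Psi(V\cap D)=\Psi(V)\cap D'$. For $\zeta\in C^\infty_c(V)$ let $\tilde u,\tilde q,\tilde g$ be the compositions of $\zeta u,\zeta q,\zeta g$ with $\Psi^{-1}$, extended by zero to $D'$. Then $(\tilde u,\tilde q)=(Y\tilde g,Z\tilde g)$. Set
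\[
J=D\Psi(x_0),\qquad\tilde a=Ja(\cdot,x_0)J^\top,\qquad\tilde\sigma=J\sigma(\cdot,x_0).
\]
These coefficients do not depend on $x$, and $\tilde a-\frac12\tilde\sigma\tilde\sigma^\top\ge\kappa JJ^\top$. The pair $(\tilde u,\tilde q)$ is the $L^p$-solution in $D'$ of the equation with coefficients $\tilde a,\tilde\sigma$ and free term
\[
\tilde f=\tilde g-\tilde a^{ij}\partial_{ij}\tilde u-\tilde\sigma^{ik}\partial_i\tilde q^k .
\]
The chain rule and the equality $g=\LL(u,q)+f$ give
\[
\|\tilde f\|_{p,t}\le\eta\big(\|D^2\tilde u\|_{p,t}+\|\nabla\tilde q\|_{p,t}\big)
+C_\zeta\big(\|f\|_p+\|u\|_{p,t}+\|\nabla u\|_{p,t}+\|q\|_{p,t}\big),
\]
where $\eta\to0$ as $V$ shrinks to $x_0$, by (H2).

Theorem \ref{th5.2} applies on the interval $[t,T]$, because the initial $\sigma$-field is arbitrary. If $V$ is small enough, it allows us to absorb the term with $\eta$. We cover $\overline D$ by finitely many such sets $V$, sum over a partition of unity, and absorb $\nabla u$ by Lemma \ref{lem3.3}(i). Together with the equation this proves (\ref{eq5.3}).

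Next, for $\delta>0$ we split $g$ on $[t,T]$ into its parts before and after $t+\delta$. The images of the first part under $Y$ and $Z$ vanish after $t+\delta$, and they satisfy (\ref{eq2.1}) with $T$ replaced by $\delta$. Hence
\[
\|u\|_{p,t}+\|q\|_{p,t}\le(\delta+C_p\sqrt\delta)\|g\|_{p,t}+(T+C_p\sqrt T)\|g\|_{p,t+\delta}.
\]
Choose $\delta$ so that $C_1(\delta+C_p\sqrt\delta)\le1/2$. Then (\ref{eq5.3}) gives $\|g\|_{p,t}\le C(\|f\|_p+\|g\|_{p,t+\delta})$. After finitely many steps we obtain $\|g\|_p\le C\|f\|_p$. By (\ref{eq2.1}) and (\ref{eq5.3}),
\begin{equation}\label{eq5.4}
\|g\|_{\GG^p}\le C\|f\|_p .
\end{equation}
This proves uniqueness and the asserted estimate.

Inequality (\ref{eq5.4}) holds uniformly for the operators $\LL_\theta$ of (\ref{eq4.3}). In particular, $P_0:\GG^p\to\BL^p$ has closed range. The domain of $A$ is $H^2\cap H^1_0$, by Lemma \ref{lem4.1} if $D$ is convex and by \cite[Theorem 8.12]{GT} if $D$ is of class $C^2$. As $D$ is bounded, $\GG^2\subset\GG^p$, so Lemma \ref{lem4.2}(ii) shows that the range of $P_0$ contains the dense set $\BL^2$. Thus $P_0$ is onto, and by the method of continuity so is $P_1$.
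\end{proof}

\section{Failure of the estimate for $p>2$}\label{sec6}

For $p>2$ one does not expect $q\in\BL^p$, because the integrand of a martingale is in general only square integrable in time. The next theorem shows that the estimate is lost for $u$ as well.

\begin{theorem}\label{th6.1}
Let $d=m=1$, $D=(0,1)$ and $\LL(u,q)=\frac12u_{xx}+\sigma q_x$ with a constant $\sigma\in(0,1)$. If
\[
p_\sigma:=1+\frac\pi{2\arcsin\sigma}<p<\infty,
\]
then there is $f\in\BL^p$ such that the $L^2$-solution of {\rm BSPDE}$(\LL,f)$ satisfies $u_{xx}\notin\BL^p$. In particular, for every $p\in(2,\infty)$, (\ref{eq1.2}) fails for some equation satisfying {\rm(H1)--(H3)}.
\end{theorem}
\begin{proof}
Hypothesis (H1) holds with $\kappa=(1-\sigma^2)/2$. Put
\[
\vartheta=\frac\pi2+\arcsin\sigma,\qquad\alpha=\frac\pi\vartheta\in(1,2),\qquad
\mathcal A=\frac12\partial_{xx}+\sigma\partial_{xy}+\frac12\partial_{yy}.
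\]
The map $(x,y)\mapsto z=x+e^{i\vartheta}y$ sends the quadrant $\{x>0,y>0\}$ onto the sector $\{0<\arg z<\vartheta\}$. Since $\cos\vartheta=-\sigma$, we have $1+2\sigma e^{i\vartheta}+e^{2i\vartheta}=0$. Therefore the function
\[
h(x,y)={\rm Im}\,z^\alpha
\]
satisfies $\mathcal Ah=0$ in the quadrant, and it vanishes on both half-axes. Its derivative $h_{xx}=\alpha(\alpha-1)\,{\rm Im}\,z^{\alpha-2}$ is homogeneous of degree $\alpha-2$. It has no zeros in the open quadrant, because $(2-\alpha)\vartheta=2\vartheta-\pi\in(0,\pi)$.

Let $\chi\in C_c^\infty((-T,T)\times(-1,1)^2)$ be equal to $1$ near the origin, and set
\[
H(t,x,y)=\chi(t,x,y)h(x,y),\qquad F=-(\partial_t+\mathcal A)H .
\]
The function $F$ is bounded, since $\mathcal Ah=0$ and $h,\nabla h$ are bounded on bounded subsets of the quadrant. For small $\varepsilon>0$ let $X_t=\varepsilon+W_t$ and $\tau=\inf\{t:X_t=0\}$. Define
\[
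(u^\varepsilon,q^\varepsilon,g^\varepsilon,f^\varepsilon)(t,x)
=\mathbf 1_{\{t<\tau\}}\big(H,\ H_y,\ -H_t-\tfrac12H_{yy},\ F\big)(t,x,X_t).
\]

We check that $(u^\varepsilon,q^\varepsilon)$ is the $L^2$-solution of BSPDE$(\LL,f^\varepsilon)$. The equality $g^\varepsilon=\LL(u^\varepsilon,q^\varepsilon)+f^\varepsilon$ follows from the definition of $F$. For fixed $x>0$ the function $H$ is smooth up to $y=0$, and it vanishes for $y=0$ and for $t=T$. By It\^o's formula, $u^\varepsilon=Yg^\varepsilon$ and $q^\varepsilon=Zg^\varepsilon$. Both $H$ and $H_y$ vanish at $x=0$ and at $x=1$.

The second derivatives of $H$ are bounded by $C(x+y)^{-1}\mathbf 1_{\{y<1\}}$. The integrals of their squares over $x\in(0,1)$ are thus at most $Cy^{-1}\mathbf 1_{\{y<1\}}$. The Green function of Brownian motion killed at zero gives
\[
E\int_0^{\tau\wedge T} X_t^{-1}\mathbf 1_{\{X_t<1\}}\,dt\le\int_0^12\min(\varepsilon,y)\,y^{-1}dy\le2 .
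\]
Hence $g^\varepsilon\in\GG^2$, as required.

By the reflection principle, $P(\tau>t)\le\varepsilon/\sqrt t$. Consequently,
\begin{equation}\label{eq6.1}
\|f^\varepsilon\|_p^p\le CE(\tau\wedge T)\le C\varepsilon .
\end{equation}
On the other hand, the event $\{\sup_{t\le\varepsilon^2}|W_t|\le\varepsilon/2\}$ has a positive probability which does not depend on $\varepsilon$. On this event, for $t\le\varepsilon^2$, $x\in(\varepsilon,2\varepsilon)$ and $\varepsilon$ small,
\[
|u^\varepsilon_{xx}(t,x)|=|h_{xx}(x,X_t)|\ge C^{-1}\varepsilon^{\alpha-2}.
\]
Therefore $\|u^\varepsilon_{xx}\|_p^p\ge C^{-1}\varepsilon^{3-(2-\alpha)p}$. Since $2/(2-\alpha)=p_\sigma<p$, this and (\ref{eq6.1}) give
\begin{equation}\label{eq6.2}
\frac{\|u^\varepsilon_{xx}\|_p^p}{\|f^\varepsilon\|_p^p}\ge C^{-1}\varepsilon^{2-(2-\alpha)p}\rightarrow\infty\quad\mbox{as }\varepsilon\to0 .
\end{equation}

We have $\BL^p\subset\BL^2$, and the map $f\mapsto u_{xx}$ is continuous on $\BL^2$ by Proposition \ref{prop4.3}. If it mapped $\BL^p$ into itself, it would be bounded on $\BL^p$ by the closed graph theorem, contrary to (\ref{eq6.2}). The last assertion follows from the fact that $p_\sigma\to2$ as $\sigma\uparrow1$.
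\end{proof}

\begin{remark}
The example is adapted to the filtration of $W$. It carries over to the cube $(0,1)^d$ and the operator $\frac12\Delta u+\sigma\partial_1q$. Indeed, if we multiply $u^\varepsilon$ and $q^\varepsilon$ by a nonzero $\psi\in C_c^\infty((0,1)^{d-1})$, the free term becomes $\psi f^\varepsilon-\frac12u^\varepsilon\Delta\psi$, and it still satisfies (\ref{eq6.1}). We do not claim that $p_\sigma$ is the exact threshold for a fixed $\sigma$.
\end{remark}

\end{document}
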